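\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{remark}[theo]{Remark}
\newenvironment{proof}[1][Proof]{\noindent #1.\ }{\hfill$\Box$\medskip}
\newcommand{\oo}{{\bf o}}
\newcommand{\B}{\mathcal B}

\title{Elementary counting for convergent Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $\Gamma$ be a convergent Schottky product acting on a Hadamard manifold of
pinched negative curvature. Peign\'e, Tapie and Vidotto proved that if the
dominant factors of $\Gamma$ grow like $L(R)R^{-\alpha}e^{\delta_\Gamma R}$, with
$L$ slowly varying and $1<\alpha<2$, then
$$
\sharp\{\gamma\in\Gamma\mid d(\oo,\gamma\cdot\oo)\le R\}
\sim C_\Gamma\,\frac{L(R)}{R^\alpha}\,e^{\delta_\Gamma R}.
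$$
We give a short proof, which consists in cutting each word at its longest letter
and applying dominated convergence. It uses no transfer operator and no local
limit estimate. It also covers the case $\alpha\ge2$, which these authors left
open, and gives $C_\Gamma$ in closed form.

\section{Introduction}

Let $X$ be a Hadamard manifold of dimension $N\ge2$ whose curvature satisfies
$-B^2\le K_X\le-A^2<0$, let $\partial X$ be its boundary at infinity, and let
$\oo\in X$. For an isometry $\gamma$ we write $|\gamma|=d(\oo,\gamma\cdot\oo)$.
The {\em orbital function} and the {\em Poincar\'e series} of a discrete group
$\Gamma$ of isometries are
$$
N_\Gamma(R)=\sharp\{\gamma\in\Gamma\mid|\gamma|\le R\}
\qquad\mbox{and}\qquad
P_\Gamma(s)=\sum_{\gamma\in\Gamma}e^{-s|\gamma|}.
$$
The critical exponent of this series is denoted by $\delta_\Gamma$, and $\Gamma$
is called {\em convergent} if $P_\Gamma(\delta_\Gamma)<+\infty$.

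For a non elementary group with non-arithmetic length spectrum, Roblin \cite{Ro}
showed that $e^{-\delta_\Gamma R}N_\Gamma(R)$ has a limit, which is positive
exactly when the Bowen-Margulis measure is finite. The limit is $0$ for convergent
groups, and their true rate of growth is known in few cases. Pollicott and Sharp
\cite{PS} found it for abelian covers of compact manifolds. Geometrically finite
convergent groups were first constructed by Dal'bo, Otal and Peign\'e \cite{DOP},
and Peign\'e, Tapie and Vidotto \cite{PTV} solved the counting problem for a class
of them, which we now describe.

Let $\Gamma_1,\dots,\Gamma_\ell$, $\ell\ge2$, be non trivial elementary discrete
groups of isometries of $X$, and set $\Gamma_j^*=\Gamma_j\setminus\{{\rm Id}\}$.
Suppose that there are pairwise disjoint closed sets
$F_1,\dots,F_\ell\subset\partial X$ such that
\begin{equation}\label{pingpong}
a\cdot(\partial X\setminus F_j)\subset F_j\qquad\mbox{for all }a\in\Gamma_j^*,\ 1\le j\le\ell.
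\end{equation}
The group generated by the $\Gamma_j$ is then called their {\em Schottky product}.

\begin{theo}\label{main}
Let $\Gamma$ be the Schottky product of $\Gamma_1,\dots,\Gamma_\ell$, where
$\ell=p+q\ge2$, $p\ge1$ and $q\ge0$. Let $\alpha\ge1$ and let $L$ be slowly
varying, that is, positive, measurable and such that $L(\lambda t)/L(t)\to1$ as
$t\to+\infty$ for each $\lambda>0$. Suppose the following.

\smallskip
${\bf H_1.}$ $\Gamma$ is convergent; we write $\delta=\delta_\Gamma$.

\smallskip
${\bf H_2.}$ For each $j\le p$ there is $c_j>0$ such that, for all $\Delta>0$,
\begin{equation}\label{annuli}
\lim_{R\to+\infty}\frac{R^\alpha}{L(R)}
\sum_{\substack{a\in\Gamma_j\\ R\le|a|<R+\Delta}}e^{-\delta|a|}=c_j\Delta.
\end{equation}

${\bf H_3.}$ For each $j>p$ and all $\Delta>0$, {\rm(\ref{annuli})} holds with $c_j=0$.

\smallskip\noindent
Then there is a constant $C_\Gamma\in\,]0,+\infty[$, given by
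{\rm(\ref{constant})} below, such that
$$
N_\Gamma(R)\sim C_\Gamma\,\frac{L(R)}{R^\alpha}\,e^{\delta R}
\qquad\mbox{as }R\to+\infty.
$$
\end{theo}

For $1<\alpha<2$, this is Theorem 1.1 of \cite{PTV}, where examples satisfying
the hypotheses are also built. The proof given there extends the Ruelle operators
of $\Gamma$ to an enlarged limit set, establishes their spectral properties, and
turns them into a Markov walk. The words with $k$ letters are counted by induction
on $k$. The summation over $k$ rests on local estimates for the walk, which come
from Vidotto's study \cite{V} of divergent groups and follow a method of Gou\"ezel
\cite{G}. Related work includes Peign\'e's account \cite{P} of the transition
between the convergent and divergent cases on surfaces, and the analogous theorem
for random walks of Dussaule, Peign\'e and Tapie \cite{DPT}.

The proof below sorts the words differently. We write $\gamma=u^{-1}av$, where $a$
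is the letter of $\gamma$ which moves $\oo$ the farthest. When $u$ and $v$ are
fixed, counting the elements $\gamma$ amounts to counting in one factor $\Gamma_j$,
which is what ${\bf H_2}$ and ${\bf H_3}$ do. To sum over $u$ and $v$, we observe
that the longest of $k$ letters accounts for at least a fraction $1/k$ of
$|\gamma|$. This costs only a power of $k$, and by ${\bf H_1}$ the Poincar\'e
series absorbs every power of $k$.

The underlying idea is the classical principle of a single big jump for
heavy-tailed sums; see Chover, Ney and Wainger \cite{CNW} and Asmussen, Foss and
Korshunov \cite{AFK}. In particular, the use of the largest summand to get a
domination polynomial in the number of summands appears, for tails of sums of
independent variables, in \cite[Section 2]{AFK}. That words of bounded length
govern the count was already explained in \cite{PTV}. Lemma \ref{additive} below is
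a standard property of Schottky groups (compare \cite{DOP} and
\cite[Property 3.1]{PTV}), and we include its proof. The only outside results we
use are the textbook facts recalled in Section \ref{geometry}.

\begin{remark}
The local estimates mentioned above are the reason for the restriction $\alpha<2$
in {\rm\cite{PTV}}, and Remark 1.3 there leaves the case $\alpha\ge2$ open. Here
$\alpha$ only determines which power of $k$ occurs. Products of two factors need
no separate treatment either.
\end{remark}

Section \ref{geometry} collects the background and restates ${\bf H_2}$ and
${\bf H_3}$ in terms of balls. Section \ref{schottky} contains two lemmas on the
words of a Schottky product. Theorem \ref{main} is proved in Section
\ref{counting}. Its hypotheses are in force throughout; note that $\delta>0$,
since $\Gamma$ is infinite and $P_\Gamma(\delta)<+\infty$.

\section{Negative curvature and elementary groups}\label{geometry}

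\subsection{Generalities}

The Gromov product
$(x|y)=\frac12\bigl(d(\oo,x)+d(\oo,y)-d(x,y)\bigr)$ extends to a continuous map
from the compact space $(X\cup\partial X)^2$ to $[0,+\infty]$, which is infinite
exactly at the pairs $(\xi,\xi)$ with $\xi\in\partial X$ (see \cite{Bou} or
\cite[Chapter 3]{DSU}). In particular, for $\xi\in\partial X$ and $y\in X$, the
Busemann function
\begin{equation}\label{busemann}
\B_\xi(\oo,y)=\lim_{z\to\xi}\bigl(d(z,\oo)-d(z,y)\bigr)
\end{equation}
is well defined. The usual convergence property also follows.

\begin{fact}\label{convergence}
Let $(\gamma_n)$ be isometries such that $\gamma_n\cdot\oo\to\xi\in\partial X$ and
$\gamma_n^{-1}\cdot\oo\to\eta\in\partial X$. Then $\gamma_n\cdot x\to\xi$ for every
$x\in X\cup\partial X$ other than $\eta$.
\end{fact}

\noindent Indeed,
$(\gamma_n\cdot\oo\,|\,\gamma_n\cdot x)=|\gamma_n|-(\gamma_n^{-1}\cdot\oo\,|\,x)\to+\infty$.

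\smallskip
A discrete group is {\em elementary} if its orbits accumulate on at most two points
of $\partial X$. If there is no such point, the group is finite. If there are two,
it acts properly on the geodesic joining them. In both cases its orbital function
is $O(R)$. If there is exactly one, the group is called {\em parabolic}.

\subsection{On the growth of the factors}

We recall Potter's bound \cite[Theorem 1.5.6]{BGT}: for each $\theta>1$ there is
$t_\theta\ge1$ such that $L(s)/L(t)\le\theta\max(s/t,t/s)$ for all
$s,t\ge t_\theta$. Fix an integer $m\ge\alpha+1$ and set
$$
f(t)=\frac{L(t)}{t^\alpha}\ \mbox{ for }t\ge t_2,\qquad
f(t)=f(t_2)\ \mbox{ for }t<t_2,\qquad V(t)=e^{\delta t}f(t).
$$
Potter's bound, first with $\theta=2$ and then with $\theta$ close to $1$, gives
\begin{align}
&f(s)\le2\lambda^mf(t)&&\mbox{whenever $\lambda\ge1$ and }0\le s\le t\le\lambda s,
\label{potter}\\
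&V(R+\tau)/V(R)\to e^{\delta\tau}&&\mbox{as $R\to+\infty$, uniformly for bounded }\tau.
\label{shift}
\end{align}
By (\ref{potter}), $V(t)$ is at least a positive multiple of
$e^{\delta t}(1+t)^{-m}$ for $t\ge0$. We write $N_j$ for $N_{\Gamma_j}$.

\begin{lemma}\label{factors}
For $1\le j\le\ell$, one has $N_j(R)/V(R)\to c_j/\delta$ as $R\to+\infty$.
Consequently, there is $K>0$ such that $N_j(t)\le KV(t)$ for all $j$ and all
$t\ge0$, and the groups $\Gamma_1,\dots,\Gamma_p$ are parabolic.
\end{lemma}

\begin{proof}
Fix $\Delta>0$ and let $A_n=\sharp\{a\in\Gamma_j\mid|a|<n\Delta\}$. By (\ref{annuli}),
$$
c_j\Delta+o(1)\le\frac{A_{n+1}-A_n}{V(n\Delta)}\le e^{\delta\Delta}c_j\Delta+o(1),
$$
while $V((n+1)\Delta)-V(n\Delta)\sim(e^{\delta\Delta}-1)V(n\Delta)$ by
(\ref{shift}). Summing over $n$ (the Stolz-Ces\`aro lemma), we see that the limit
points of $A_n/V(n\Delta)$ lie in $[\kappa,e^{\delta\Delta}\kappa]$, where
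$\kappa=c_j\Delta/(e^{\delta\Delta}-1)$. For $n\Delta\le R<(n+1)\Delta$ we have
$A_n\le N_j(R)\le A_{n+1}$. So by (\ref{shift}) the limit points of $N_j(R)/V(R)$
lie in $[e^{-\delta\Delta}\kappa,e^{2\delta\Delta}\kappa]$, and this interval
shrinks to $c_j/\delta$ as $\Delta\to0$.

The constant $K$ exists because $V$ is bounded away from $0$ on $[0,+\infty[$.
For $j\le p$, the function $N_j$ grows exponentially, so the elementary group
$\Gamma_j$ is parabolic.
\end{proof}

For $j\le p$, we denote by $x_j$ the point of $\partial X$ on which the orbits of
$\Gamma_j$ accumulate. Thus, for each $y\in X$, one has $a\cdot y\to x_j$ as
$|a|\to+\infty$ in $\Gamma_j$.

\section{Schottky groups: words and distances}\label{schottky}

A {\em word} is a product $a_1\cdots a_k$ of {\em letters}
$a_i\in\bigcup_j\Gamma_j^*$ in which consecutive letters come from different
factors; the empty word is ${\rm Id}$. The sphere $\partial X$ is connected, so the
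open set $U=\partial X\setminus\bigcup_jF_j$ is non empty, hence infinite. By
(\ref{pingpong}), a word whose first letter is in $\Gamma_j$ maps $U$ into $F_j$,
and so differs from ${\rm Id}$. Therefore $\Gamma$ is the free product of the
$\Gamma_j$, and each $\gamma\in\Gamma$ is given by exactly one word. We denote its
number of letters by $k(\gamma)$. A product $uv$ is {\em reduced} if the word of
$u$ followed by the word of $v$ is again a word.

\begin{lemma}\label{additive}
There is $C\ge0$ such that $|uv|\ge|u|+|v|-C$ for every reduced product $uv$.
\end{lemma}

\begin{proof}
Let $W_j$ be the set of words whose first letter is in $\Gamma_j$, and let $Z_j$ be
the closure of $W_j\cdot\oo$ in $X\cup\partial X$. We claim that
$Z_j\cap\partial X\subset F_j$. Suppose that $\gamma_n\in W_j$ and
$\gamma_n\cdot\oo\to\xi\in\partial X$. Along a subsequence,
$\gamma_n^{-1}\cdot\oo$ tends to some $\eta\in\partial X$. Choose
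$x\in U\setminus\{\eta\}$. The points $\gamma_n\cdot x$ lie in $F_j$ and tend to
$\xi$ by Fact \ref{convergence}, which proves the claim.

Hence the Gromov product is finite and continuous on the compact set
$\bigcup_{i\ne j}Z_i\times Z_j$. Let $C/2$ be its maximum there. If $uv$ is reduced
and $u,v\ne{\rm Id}$, then $u^{-1}\in W_i$ and $v\in W_j$ with $i\ne j$, so that
$|u|+|v|-|uv|=2(u^{-1}\cdot\oo\,|\,v\cdot\oo)\le C$. The remaining cases are trivial.
\end{proof}

\begin{lemma}\label{moments}
The weights $w(\gamma)=(1+k(\gamma))^m e^{-\delta|\gamma|}$ satisfy
$\sum_{\gamma\in\Gamma}w(\gamma)<+\infty$.
\end{lemma}

\begin{proof}
A word $\gamma$ with $k$ letters can be cut into $m+1$ consecutive, possibly empty,
words $\gamma_0,\dots,\gamma_m$ in $\binom{k+m}{m}\ge(1+k)^m/m!$ ways. For each of
them, Lemma \ref{additive} gives $|\gamma|\ge|\gamma_0|+\dots+|\gamma_m|-mC$. The
tuple $(\gamma_0,\dots,\gamma_m)$ determines both $\gamma$ and the cutting, so
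$$
\frac1{m!}\sum_{\gamma\in\Gamma}w(\gamma)
\le e^{m\delta C}\sum_{\gamma_0,\dots,\gamma_m\in\Gamma}
e^{-\delta(|\gamma_0|+\dots+|\gamma_m|)}
=e^{m\delta C}P_\Gamma(\delta)^{m+1},
$$
which is finite by ${\bf H_1}$.
\end{proof}

\section{Counting along the longest letter}\label{counting}

Let $S_j$ be the set of words, the empty one included, which do not begin with a
letter of $\Gamma_j$. Given $\gamma\ne{\rm Id}$, consider the leftmost of its
letters $a$ for which $|a|$ is maximal. Cutting at this letter, and recalling that
$|b^{-1}|=|b|$, we see that $\gamma$ can be written in exactly one way as
$\gamma=u^{-1}av$ with $1\le j\le\ell$, $a\in\Gamma_j^*$, $u,v\in S_j$ and
\begin{equation}\label{longest}
|a|>|b|\ \mbox{ for each letter $b$ of }u,\qquad
|a|\ge|b|\ \mbox{ for each letter $b$ of }v.
\end{equation}
Let $N_{j,u,v}(R)$ be the number of $a\in\Gamma_j^*$ which satisfy (\ref{longest})
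and $|u^{-1}av|\le R$. Then, for $R\ge0$,
\begin{equation}\label{decomposition}
N_\Gamma(R)=1+\sum_{j=1}^{\ell}\ \sum_{u,v\in S_j}N_{j,u,v}(R).
\end{equation}
We need a bound for each term of this sum, and its asymptotic behavior.

\begin{prop}\label{bound}
For all $1\le j\le\ell$, $u,v\in S_j$ and $R\ge0$,
$$
N_{j,u,v}(R)\le2K\,w(u)\,w(v)\,V(R+2C).
$$
\end{prop}

\begin{prop}\label{limit}
For fixed $j$ and $u,v\in S_j$,
$$
\lim_{R\to+\infty}\frac{N_{j,u,v}(R)}{V(R)}=
\begin{cases}
\dfrac{c_j}{\delta}\,e^{\delta\B_{x_j}(\oo,u\cdot\oo)}\,e^{\delta\B_{x_j}(\oo,v\cdot\oo)}
&\mbox{if }j\le p,\\[2mm]
0&\mbox{if }j>p.
\end{cases}
$$
\end{prop}

Theorem \ref{main} follows at once. Divide (\ref{decomposition}) by $V(R)$. By
Proposition \ref{bound} and (\ref{shift}), for $R$ beyond a threshold independent
of $(j,u,v)$, the general term is at most $4Ke^{2\delta C}w(u)w(v)$. This is
summable by Lemma \ref{moments}. By dominated convergence and Proposition
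\ref{limit}, the ratio $N_\Gamma(R)/V(R)$ tends to the finite limit
\begin{equation}\label{constant}
C_\Gamma=\frac1\delta\sum_{j=1}^pc_j
\Bigl(\,\sum_{v\in S_j}e^{\delta\B_{x_j}(\oo,v\cdot\oo)}\Bigr)^2.
\end{equation}
As ${\rm Id}\in S_1$, we have $C_\Gamma\ge c_1/\delta>0$.\hfill$\Box$

\medskip
It remains to prove the two propositions.

\medskip
\begin{proof}[Proof of Proposition \ref{bound}]
Set $t=R+2C-|u|-|v|$. By Lemma \ref{additive}, applied twice, every $a$ counted by
$N_{j,u,v}(R)$ satisfies $|a|\le t$. Hence
\begin{equation}\label{rough}
N_{j,u,v}(R)\le N_j(t).
\end{equation}
We may assume that there is at least one such $a$. Then $t\ge0$ and, by
(\ref{longest}), every letter $b$ of $u$ or $v$ satisfies $|b|\le t$. The triangle
inequality gives $|u|+|v|\le(k(u)+k(v))\,t$, and therefore
$$
t\le R+2C\le\lambda t\qquad\mbox{with}\quad\lambda=(1+k(u))(1+k(v)).
$$
By Lemma \ref{factors} and (\ref{potter}),
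$$
N_j(t)\le Ke^{\delta t}f(t)\le2K\lambda^me^{\delta t}f(R+2C)
=2K\,w(u)\,w(v)\,V(R+2C),
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
If $j>p$, then $N_{j,u,v}(R)\le N_j(R+2C)=o(V(R))$ by (\ref{rough}), Lemma
\ref{factors} and (\ref{shift}).

Let now $j\le p$. For $a\in\Gamma_j$, we write
$$
|a|-|u^{-1}av|=
\bigl[d(a^{-1}\cdot\oo,\oo)-d(a^{-1}\cdot\oo,v\cdot\oo)\bigr]
+\bigl[d(av\cdot\oo,\oo)-d(av\cdot\oo,u\cdot\oo)\bigr].
$$
As $|a|\to+\infty$, both $a^{-1}\cdot\oo$ and $av\cdot\oo$ tend to $x_j$. By
(\ref{busemann}), the right hand side tends to
$$
\tau=\B_{x_j}(\oo,v\cdot\oo)+\B_{x_j}(\oo,u\cdot\oo).
$$
Fix $\varepsilon>0$. Apart from a finite number $M$ of exceptions, the elements $a$
of $\Gamma_j$ are non trivial, satisfy (\ref{longest}), and have $|a|-|u^{-1}av|$
within $\varepsilon$ of $\tau$. Thus, for all $R$,
$$
N_j(R+\tau-\varepsilon)-M\le N_{j,u,v}(R)\le N_j(R+\tau+\varepsilon)+M.
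$$
After division by $V(R)$, the two outer terms tend to
$(c_j/\delta)e^{\delta(\tau\mp\varepsilon)}$, by Lemma \ref{factors} and
(\ref{shift}). Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
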